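# Exponentially precise projection measurement of the comb basis through laser-dressed free-electron–photon interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of a free-electron energy comb can be read nondestructively from the displacement it gives to squeezed light. The known scheme has a resolution of order $1/(ge^{r})$ for coupling $g$ and squeezing $r$. We show that optical loss limits every scheme of this kind to a resolution of order $L^{-1/2}$ with $L$ optical modes, and that laser modulation and free propagation of the electron remove this limit. Without loss, the same two squeezed modes then give a resolution of order $(ge^{r})^{-2}$, and $L$ modes give the optimal order $(ge^{r})^{-L}$. Squeezing is not even necessary. For vacuum modes, any coupling and any efficiency $\eta>0$, the best possible resolution is $e^{-LH+O(\sqrt L)}$, where $H$ is the entropy of a Poisson distribution of mean $\eta g^2$. An explicit circuit with photon counters and one laser interaction per pair of modes also has exponential resolution. The method extends to the stabilizer of a free-electron qubit and conserves its logical operators exactly.

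---

Photon-induced near-field electron microscopy (PINEM) [1] turns the energy ladder of a free electron into a quantum system that can be shaped by lasers and entangled with light [2,3]. Combined with free-space propagation (FSP) over fractions of the Talbot length, it provides qubit and qudit gates [4–6]. These two operations have recently been shown to approximate every isometry on a finite-dimensional subspace of the ladder [7]. FSP between interactions with empty modes has also been proposed as a source of nonclassical light [8].

Measurement is less developed, because electron spectroscopy destroys the electron. Zou, Sun, Liu and He [9] proposed a nondestructive measurement of the comb phase, in which the electron displaces two squeezed vacua that are then homodyned. They have since applied this readout to coupling estimation [10]. Their resolution scales as $1/(ge^{r})$, or $1/(mge^{r})$ with light at the $m$th harmonic, and is to our knowledge the best available. High precision thus requires bright squeezing, strong coupling or high harmonics, and the gain from squeezing is fragile under loss.

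In this Letter, we make the resolution exponentially small in the number of optical modes. Lasers and FSP rearrange the combs before each interaction and restore them afterwards, so that each mode records a different digit of the phase. Reading a phase digit by digit is the idea of phase estimation [11–13], and its exponential scaling and entropic limits were discussed by Hall and Wiseman [14]. We show how to realize it for an unknown electron state with light of a single frequency, and we determine the optimal performance. Proofs are given in the Supplemental Material (SM).

We use the ideal ladder of Refs. [4,7,9], with states $|k\rangle=|E-k\hbar\Omega\rangle$ and $b|k\rangle=|k+1\rangle$. The combs $|\phi\rangle\propto\sum_ke^{-ik\phi}|k\rangle$ diagonalize $b=e^{i\hat\phi}$, and $T_a=e^{-ia\hat k}$ maps $|\phi\rangle$ to $|\phi+a\rangle$. The available operations are

$$
U=e^{g(a^\dagger b-ab^\dagger)},\qquad P(\kappa,\theta)=e^{i\kappa\cos(\hat\phi-\theta)},\qquad F(\vartheta)=e^{-i\vartheta\hat k^2}. \tag{1}
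$$

We call them a *pass*, a *kick* and a *drift*. A pass applies the displacement $D(ge^{i\phi})$ to a fresh optical mode, which is then collected with efficiency $\eta$. A kick is a PINEM interaction with a classical laser, which is not measured. Since $F(2\pi)=1$, every drift is undone by a further drift.

Following the error-bar approach of Ref. [15], we say that a scheme has *resolution* $\delta<\pi/2$ and *failure probability* $\epsilon$ if the following holds. For every arc $A$ and every input supported on the combs in $A$, the outcome $\tilde\phi$ lies within $\delta$ of $A$ with probability at least $1-\epsilon$. The scheme is *projective* if, with that probability, the outgoing phase lies in $A$ and within $\delta$ of $\tilde\phi$. All our schemes are projective. Our lower bounds do not assume this.

In the scheme of Ref. [9], the rescaled homodyne outcomes are $\cos\phi$ and $\sin\phi$, each with Gaussian noise of standard deviation

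$$
\sigma=\frac1{2g}\sqrt{e^{-2r}+\frac{1-\eta}{\eta}}. \tag{2}
$$

Its resolution is therefore of order $\sigma$. Better light cannot change this scaling. Consider any scheme without drifts that uses $L$ modes of harmonic order at most $m$. The modes may be prepared in any joint state with $\bar N$ photons on average, and measured in any way. Then (SM Sec. I)

$$
\delta\ge\frac{1-2\epsilon}{2mg\sqrt L}\,\max\left\{\frac1{\sqrt{4\bar N+2}},\ \sqrt{\frac{1-\eta}{\eta}}\right\}. \tag{3}
$$

To go beyond Eq. (3), we divide the circle into an odd number $d$ of cells centered at $\phi_j=2\pi j/d$. The *core* of cell $j$ consists of the phases $\phi_j+y$ with $|y|\le(1-\zeta)\pi/d$, where $\zeta$ is small. For every permutation $\Pi$ of the cells there is a unitary $W$ that moves the cores accordingly. The *dressed pass* $W^\dagger UW$ then acts on the cores as

$$
|\phi_j+y\rangle\otimes|\psi_{ph}\rangle\ \mapsto\ |\phi_j+y\rangle\otimes D\big(ge^{i(\phi_{\Pi(j)}+y)}\big)|\psi_{ph}\rangle . \tag{4}
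$$

The electron keeps its phase, while the light records the permuted one. In SM Sec. II we approximate $W$ to any accuracy $\epsilon'$ by kicks and drifts whose number is polynomial in $d$, $1/\zeta$ and $1/\epsilon'$. The theorem of Ref. [7] is nonconstructive and concerns a fixed finite-dimensional input space. Our approximation holds in operator norm on the whole ladder, so it covers arbitrarily sharp combs.

We first keep the light and detectors of Ref. [9]. *For $L\ge2$ squeezed modes and any even $M\ge16$, dressed passes and homodyne detection give a projective measurement with*

$$
\delta=\pi M^{-L},\qquad \epsilon=LM\sigma . \tag{5}
$$

*Conversely, every scheme that homodynes the squeezed quadratures of these modes obeys*

$$
(1-\epsilon)\left(\frac\pi\delta-1\right)\le\left(1+\frac{\sqrt{2/\pi}}{\sigma}\right)^{L}, \tag{6}
$$

*whatever is done to the electron between passes* (SM Sec. III). At fixed $L$ and $\epsilon$, the optimal resolution is therefore of order $\sigma^L$ as $\sigma\to0$. With two lossless modes, Eq. (5) gives $\delta\simeq\pi/(\epsilon ge^{r})^2$, a quadratic improvement on Ref. [9].

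Next we remove the squeezing. Set $s=\eta g^2>0$ and $p_n=e^{-s}s^n/n!$. Let $H$ and $V$ be the mean and variance of $-\ln p_n$ under $p_n$. *For fixed $0<\epsilon<1$, the best resolution $\delta_L$ attainable with $L$ passes through vacuum modes satisfies*

$$
\ln\frac1{\delta_L}=LH+z_\epsilon\sqrt{LV}+O(\ln L), \tag{7}
$$

*where $z_\epsilon$ is the $\epsilon$-quantile of the standard normal distribution* (SM Sec. IV). The value is attained by dressed passes and a joint measurement of the light. It cannot be improved by arbitrary electron unitaries, even with feed-forward from the light.

Equation (7) has the form of a pure-state coding theorem [16,17], and the photon-number entropy is known to govern phase-encoded light [18]. The additional difficulty here is that the message is an unknown quantum variable, which must be encoded by the operations in Eq. (1) and left in place. For weak coupling, $H\simeq s\ln(e/s)$. Loss lowers this exponent but never makes it vanish, in contrast to Eq. (3).

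The optimal schemes use long gate sequences, but exponential resolution does not need them. A drift over a quarter of the Talbot length is a balanced beam splitter between $|\phi\rangle$ and $|\phi+\pi\rangle$ [4]. Two such drifts around a kick form a Ramsey interferometer $R=F(\pi/2)P(\kappa,\theta)F(\pi/2)$, with

$$
R|\phi\rangle=\sin u\,|\phi\rangle+\cos u\,|\phi+\pi\rangle,\qquad u=\kappa\cos(\phi-\theta). \tag{8}
$$

One *round* consists of a vacuum pass, then $R$, then a second vacuum pass. The two emitted fields are combined on a balanced beam splitter, as in differential phase detection [19]. They leave by the sum port if the electron stayed at $\phi$, and by the difference port if it moved to $\phi+\pi$. A click in either port, or no click, is described exactly by the measurement operators

$$
E_+=q\sin^2\hat u,\qquad E_-=q\cos^2\hat u,\qquad E_0=1-q,\qquad q=1-e^{-2s}. \tag{9}
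$$

The fringe spacing is set by the classical laser alone. Weak coupling and loss only cause missing clicks.

We perform $n$ rounds with independent, uniformly random, known phases $\theta$, and estimate $\phi$ modulo $\pi$ by maximum likelihood. Heterodyne detection of $n_0$ vacuum passes at the entrance selects the half circle. Another $n_0$ passes at the exit tell us whether the electron has moved by $\pi$. If it has, we apply $F(\pi)=T_\pi$, or equivalently reverse the sign of all later couplings. No other feed-forward is used. *For $\kappa\ge20$ and $\nu=nq\ge1$, this is a projective measurement with*

$$
\delta=\frac1\kappa,\qquad \epsilon\le3\nu\kappa\,e^{-\nu/16}+e^{-0.99\,n_0s} \tag{10}
$$

(SM Sec. V). Thus $L=O[\ln(1/\delta\epsilon)/\min(s,1)]$ passes suffice, whereas Eq. (3) requires $L\gtrsim\delta^{-2}$ at any fixed loss. The energy spread demanded by the uncertainty relation now comes from the laser. Each round supplies Fisher information $2q\kappa^2$ and adds $\kappa^2/2+2g^2$ to the variance of $\hat k$.

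These gains have a price in electron optics. If each drift carries an unwanted phase $w(\hat k)$, a telescoping sum bounds the error in the final state by $\sum_i\|w(\hat k)\Psi_i\|$, where $\Psi_i$ is the ideal state before the $i$th drift. Energy offsets, length errors and cubic dispersion must therefore be small over all populated sidebands. At optical frequencies, uncompensated cubic dispersion meets this condition only for some tens of sidebands, so large $\kappa$ would require compensation. Our constants are also not optimized: Eq. (10) needs a few hundred clicks, and Eq. (5) with $L=2$ improves on $\sigma$ only for $\sigma\lesssim\epsilon^2/4\pi$. The results are theorems about the model in Eq. (1), and we do not claim that present instruments reach them.

As an application, consider the qubit encoded in the even and odd sidebands [4]. Its stabilizer $b^2$ is measured in Ref. [9] with light at $2\Omega$. Inserting drifts could expose the qubit to the light, but this does not happen for odd $d$. With all fields at $2\Omega$, Eqs. (5) and (7) hold for the syndrome $2\phi$. Moreover, every gate commutes with the logical operators $\bar Z=(-1)^{\hat k}$ and $\bar X=b^d$ (SM Sec. VI). These operators are therefore conserved exactly, regardless of optical loss and of errors in the laser amplitudes and phases.

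In summary, control of the electron between optical interactions changes the resolution of a nondestructive comb measurement from a power law to an exponential in the number of modes. We have found the optimal order for squeezed light with homodyne detection, and the optimal exponent and its leading correction for vacuum modes. It remains open to reach the exponent $H$ with short gate sequences, and to find the best resolution for a realistic dispersion relation.

---

# Supplemental Material

## I. Limit on measurements without free propagation

We will use one consequence of the definition throughout. States supported on sufficiently short arcs, whose centers are more than $2\delta$ apart, can be identified from $\tilde\phi$ with probability at least $1-\epsilon$ each. In particular, there are $N=\lceil\pi/\delta\rceil-1$ such states.

Without drifts, all operations commute with $\hat\phi$, and kicks have no effect on the light. The optical states produced by $\phi$ and $\phi+x$ differ by a multimode displacement $\boldsymbol\beta$ with $|\boldsymbol\beta|\le mg\sqrt L\,|x|$. We bound their trace distance $\mathcal D$ in two ways.

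First, purify the input. The overlap of the two states has modulus $|\langle e^{i|\boldsymbol\beta|X}\rangle|$, where $X=c+c^\dagger$ for a normalized collective mode $c$. We have $|\langle e^{i\lambda X}\rangle|^2\ge1-\lambda^2\langle X^2\rangle$ and $\langle X^2\rangle\le4\bar N+2$. Hence $\mathcal D\le|\boldsymbol\beta|\sqrt{4\bar N+2}$.

Second, as is usual in lossy metrology [20], model the loss by a beam splitter. A displacement $\boldsymbol\beta$ of its signal port has the same effect on the collected light as a displacement $\boldsymbol\beta\sqrt{\eta/(1-\eta)}$ of its vacuum port. Coherent states separated by $\boldsymbol\alpha$ have trace distance at most $|\boldsymbol\alpha|$. Hence $\mathcal D\le|\boldsymbol\beta|\sqrt{\eta/(1-\eta)}$.

By convexity, the same bounds hold for inputs on short arcs, with $x$ the largest separation between them. Identification requires $\mathcal D\ge1-2\epsilon$. Letting $x$ decrease to $2\delta$ gives Eq. (3).

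## II. Permutation of comb states by kicks and drifts

Let $d\ge3$ be odd, $T=T_{2\pi/d}$ and $G=F(2\pi/d)$. Acting on $|k\rangle$ shows that

$$
G^lbG^{-l}=e^{-2\pi il/d}\,bT^{2l}. \tag{S1}
$$

Since $2l$ runs over all residues modulo $d$, a kick between two drifts realizes $\exp[i(zbT^j+\mathrm{H.c.})]$ for every complex $z$ and every $j$.

Fix $j\not\equiv0$ and set $a=2\pi j/d$. From $T_ah(\hat\phi)T_a^\dagger=h(\hat\phi-a)$ we get

$$
P(\kappa,\theta)\,bT^j\,P(\kappa,\theta)^\dagger=b\,e^{-2i\kappa\sin(a/2)\sin(\hat\phi-\theta-a/2)}\,T^j .
$$

Five gates therefore realize $\exp[i(zB_{m,\theta}+\mathrm{H.c.})]$, where $B_{m,\theta}=b\,e^{im\sin(\hat\phi-\theta)}T^j$ is unitary. The two outer kicks have strength at most $|m|d/4$.

For a function $f(\phi)=\sum_mf_me^{i(m+1)\phi}$, the Jacobi–Anger expansion gives

$$
f(\hat\phi)T^j=\sum_m\frac{f_m}{J_m(m)}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{im\theta}B_{m,\theta}. \tag{S2}
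$$

Here $J_m(m)\ge c(1+|m|)^{-1/3}$ for a constant $c>0$, because $J_m(m)$ is positive, even in $m$, and asymptotic to $0.447|m|^{-1/3}$ [21].

Let $f$ be the trapezoid that equals $\pi/2$ on the core of cell $l+j$ and vanishes outside that cell. Set $K=f(\hat\phi)T^j+\mathrm{H.c.}$ On each pair $\{|\phi_l+y\rangle,|\phi_{l+j}+y\rangle\}$, the operator $K$ is $f(\phi_{l+j}+y)$ times a Pauli $X$ matrix. It vanishes on all other cells. Thus $e^{iK}$ exchanges the two cores, up to a factor $i$.

The total variation of $f'$ is $2d/\zeta$, so $|f_m|=O[(d/\zeta)(1+|m|)^{-2}]$. The total weight in Eq. (S2) is then $\sum_m|f_m|/J_m(m)=O(\Lambda)$, with $\Lambda=d/\zeta$. We approximate $e^{iK}$ in three steps, with the following errors in operator norm.

1. Truncating the sum at $|m|\le m_0$ costs $O(\Lambda m_0^{-2/3})$.
2. Replacing the integral by a Riemann sum with $n_1$ points costs $O(\Lambda m_0/n_1)$.
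3. Applying the Lie–Trotter formula with $n_2$ steps costs $O(\Lambda^2/n_2)$.

Polynomial choices of $m_0$, $n_1$ and $n_2$ make each error as small as required. Every permutation is a product of fewer than $d$ exchanges, which gives $W$. The phases attached to the cores cancel in $W^\dagger UW$, and Eq. (4) follows.

To make the performance independent of the input, we shift all optical phases by a common, known, uniformly random angle $\gamma$. This rotates the cells by $\gamma$. The outcome $\tilde\phi$ is the center of the cell inferred from the light. Let $p(\phi)$ be the probability that this inference is correct at $\gamma=0$, and set $p=0$ outside the cores.

The cores form an invariant subspace on which Eq. (4) is diagonal in $\phi$. An input $\psi(\phi)$ therefore meets the projective condition, with $\delta=\pi/d$, with probability at least $\int|\psi(\phi)|^2p(\phi-\gamma)\,d\phi$. Averaging over $\gamma$ gives the mean of $p$ over the circle.

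It thus suffices to analyze a uniformly distributed $\phi$, as if Eq. (4) held on whole cells. The cell edges and the approximation of the $2L$ unitaries add at most $\zeta+4L\epsilon'$ to the failure probability.

## III. Homodyne detection on squeezed optical modes

Take $d=M^L+1$, which is odd and coprime to $M$. For $l=0,\dots,d-1$, define the folding permutation by $\Pi_0(l)=l/2$ for even $l$ and $\Pi_0(l)=-(l+1)/2$ for odd $l$. Pass $t$ uses $\Pi_t(j)=\Pi_0(M^{t-1}j\bmod d)$. All modes are squeezed and measured along $a+a^\dagger$.

The rescaled outcome is $x_t=\cos\psi_t+\xi_t$, where $\xi_t\sim\mathcal N(0,\sigma^2)$ and $\psi_t=|\phi_{\Pi_t(j)}+y|$. The angle $\psi_t$ is uniform on $[0,\pi]$. By construction, $2\psi_t$ lies within $4\pi/d$ of $M^{t-1}\phi_j$ modulo $2\pi$.

Let $\tilde\psi_t=\arccos x_t$, with $x_t$ clipped to $[-1,1]$, and put $w=1/M$. The event $|\tilde\psi_t-\psi_t|>w$ requires

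$$
|\xi_t|>2\sin(w/2)\sin(\psi_t\pm w/2),\qquad \psi_t\pm w/2\in[0,\pi],
$$

where the sign is fixed by that of $\xi_t$. The fraction of $[0,\pi]$ on which the sine is below $c$ is at most $c$. The event therefore has probability at most

$$
\frac{\mathbb E|\xi_t|}{2\sin(w/2)}\le0.8M\sigma .
$$

Except with probability $0.8LM\sigma$, every $2\tilde\psi_t$ thus lies within $v=2/M+4\pi/d$ of $M^{t-1}\phi_j$ modulo $2\pi$. For $M\ge16$ and $L\ge2$ we have $v<\pi/(M+1)$.

No other cell is consistent with these data. Suppose that cell $j'$ is, and reduce $x=\phi_j-\phi_{j'}$ to $[-\pi,\pi]$. Each $M^{t-1}x$ is then within $2v$ of a multiple of $2\pi$. If $M^{t-1}|x|\le2v$ and $t<L$, then $M^t|x|\le2vM<2\pi-2v$, which forces $M^t|x|\le2v$. By induction,

$$
|x|\le\frac{2v}{M^{L-1}}<\frac{2\pi}{M^L+M^{L-1}}\le\frac{2\pi}d ,
$$

so $j'=j$. Choosing $\zeta+4L\epsilon'\le0.2LM\sigma$ proves Eq. (5).

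For the converse, condition on all earlier outcomes. Whatever the electron state, the density of $x_t$ is a mixture of Gaussians of width $\sigma$ with centers in $[-1,1]$. It is bounded by their upper envelope $e(x)$, whose integral is $1+\sqrt{2/\pi}/\sigma$. The joint density is therefore at most $\prod_te(x_t)$ for every input. Summing the probabilities of correct identification over the $N$ states of Sec. I gives $N(1-\epsilon)\le(\int e)^L$, which implies Eq. (6).

## IV. Optimal resolution with vacuum modes

For a string of photon numbers $\mathbf n$, let $p_{\mathbf n}=\prod_tp_{n_t}$, and let $\mu(\tau)$ be the total probability of the strings with $p_{\mathbf n}\le\tau$. The variable $-\ln p_n$ has positive variance and a finite third moment. The Berry–Esseen theorem [22] therefore gives, uniformly in $z$,

$$
\mu\big(e^{-LH-z\sqrt{LV}}\big)=1-\Phi(z)+O(L^{-1/2}), \tag{S3}
$$

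where $\Phi$ is the standard normal distribution function.

### A. Attainability

Let $d$ be an odd prime, and let pass $t$ use $\Pi_t(j)=m_tj\bmod d$ with $1\le m_t<d$. The collected light is the product of the coherent states $|\sqrt s\,e^{i(m_t\phi_j+y)}\rangle$. It lies within trace distance $\pi\sqrt{sL}/d$ of its value at $y=0$, which is

$$
\sum_{\mathbf n}\sqrt{p_{\mathbf n}}\,e^{i\phi_j\mathbf m\cdot\mathbf n}|\mathbf n\rangle=\sum_{\ell=0}^{d-1}\sqrt{P_\ell}\,e^{i\ell\phi_j}|e_\ell\rangle .
$$

Here $P_\ell$ is the probability that $\mathbf m\cdot\mathbf n\equiv\ell\pmod d$, and the states $|e_\ell\rangle$ are orthonormal and independent of $j$. Measuring the orthonormal vectors $d^{-1/2}\sum_\ell e^{i\ell\phi_j}|e_\ell\rangle$ identifies $j$ with probability $S=(\sum_\ell\sqrt{P_\ell})^2/d$.

We choose $\mathbf m$ by the collision argument of the leftover hash lemma [23]. Let $Q_\ell\le P_\ell$ be the contribution of the strings with $p_{\mathbf n}\le\tau$ and all $n_t<d$. By Markov's inequality, $\mu'=\sum_\ell Q_\ell\ge\mu(\tau)-Ls/d$. For uniformly random $\mathbf m$, two distinct such strings give the same $\ell$ with probability at most $1/(d-1)$. Some $\mathbf m$ therefore satisfies

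$$
\sum_\ell Q_\ell^2\le\tau\mu'+\frac{\mu'^2}{d-1}.
$$

Hölder's inequality gives $\mu'^3\le(\sum_\ell\sqrt{Q_\ell})^2\sum_\ell Q_\ell^2$. Hence

$$
S\ge\frac{\mu'^2}{\mu'+d\tau+\mu'/(d-1)}\ge\mu'-d\tau-\frac1{d-1}.
$$

By Eq. (S3), there is a $\tau$ with $\mu(\tau)\ge1-\epsilon+L^{-1/2}$ and $\ln(1/\tau)=LH+z_\epsilon\sqrt{LV}+O(1)$. Take a prime $d$ between $1/(2L\tau)$ and $1/(L\tau)$, and take $\zeta=1/L$ and $\epsilon'=1/L^2$. All the corrections are then $O(1/L)$. For large $L$ the failure probability is below $\epsilon$, and $\delta=\pi/d\le2\pi L\tau$.

### B. Optimality

Including loss, a vacuum pass is the isometry $\sum_n\sqrt{p_n}\,|n\rangle\otimes Y_n$. Here $|n\rangle$ belongs to the collected mode. The operator $Y_n$ applies $b^n$ and appends the lost mode in the coherent state of amplitude $\sqrt{1-\eta}\,gb$, so each $Y_n$ is itself an isometry.

Dilate all operations on the collected light, and let $\rho$ denote the complete record of their Kraus indices, including any random choices. For the $j$th input $|\psi_j\rangle$ of Sec. I, the final state is

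$$
\sum_{\mathbf n}\sqrt{p_{\mathbf n}}\,|\Psi_{\mathbf n}\rangle,\qquad|\Psi_{\mathbf n}\rangle=\sum_\rho|\rho\rangle\otimes A_\rho|\mathbf n\rangle\otimes Y_{\rho,\mathbf n}|\psi_j\rangle .
$$

The operators $A_\rho$ satisfy $\sum_\rho A_\rho^\dagger A_\rho=1$. Each $Y_{\rho,\mathbf n}$ is an isometry composed of the $Y_{n_t}$ and the electron unitaries selected by $\rho$.

The vectors $|\Psi_{\mathbf n}\rangle$ are orthonormal. Indeed, $|\Psi_{\mathbf n}\rangle$ is the output of the protocol when pass $t$ is replaced by the isometry $|n_t\rangle\otimes Y_{n_t}$. If $t$ is the last position at which two strings differ, the two states are orthogonal just after pass $t$, and all later isometries agree.

Let $\mathcal T=\{\mathbf n:p_{\mathbf n}>\tau\}$, so that $|\mathcal T|\le1/\tau$. The terms outside $\mathcal T$ have total norm $\sqrt{\mu(\tau)}$. For the terms in $\mathcal T$, the component with record $\rho$ has squared norm at most

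$$
\Big(\sum_{\mathbf n\in\mathcal T}\sqrt{p_{\mathbf n}}\,\|A_\rho|\mathbf n\rangle\|\Big)^2\le\sum_{\mathbf n\in\mathcal T}\|A_\rho|\mathbf n\rangle\|^2 .
$$

This bound is independent of $j$, and its sum over $\rho$ is $|\mathcal T|$. Each record is decoded as at most one input. For some $j$, the records decoded as $j$ therefore carry at most $|\mathcal T|/N$ of this weight. The triangle inequality gives

$$
\sqrt{1-\epsilon}\le\frac1{\sqrt{N\tau}}+\sqrt{\mu(\tau)} .
$$

By Eq. (S3), we may choose $\mu(\tau)\le1-\epsilon-L^{-1/2}$ with $\ln(1/\tau)=LH+z_\epsilon\sqrt{LV}+O(1)$. Then $\pi/\delta-1\le N\le4L/\tau$. Together with Sec. IV A, this proves Eq. (7).

## V. Photon counting with one kick per round

### A. Statistics of a round

Checking even and odd $k$ gives $F(\pi/2)=e^{-i\pi/4}(1+iT_\pi)/\sqrt2$. Since $T_\pi\hat u=-\hat uT_\pi$, we obtain $R=\sin\hat u+T_\pi\cos\hat u$, which is Eq. (8). With $\beta=\sqrt2ge^{i\phi}$, the state after the beam splitter is

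$$
\sin u\,|\phi\rangle|\beta,0\rangle+\cos u\,|\phi+\pi\rangle|0,\beta\rangle .
$$

Let $w_l$ be the Poisson weights of mean $2g^2$. The photon numbers $(l,0)$ and $(0,l)$ with $l\ge1$, and $(0,0)$, have the respective Kraus operators

$$
\sqrt{w_l}\,b^l\sin\hat u,\qquad\sqrt{w_l}\,T_\pi b^l\cos\hat u,\qquad\sqrt{w_0}\,R .
$$

Equal losses commute with the beam splitter, and $l$ photons produce a click with probability $1-(1-\eta)^l$. Summing over $l$ gives Eq. (9).

Every Kraus operator commutes with $b^2$, and every operator in Eq. (9) is a function of $b^2$. Hence $\phi$ modulo $\pi$ is conserved, and given its value the rounds are independent.

The Fisher information of a round is $4q\,\mathbb E_\theta(\partial_\phi u)^2=2q\kappa^2$. A kick sends $\hat k$ to $\hat k-\kappa\sin(\hat\phi-\theta)$, and each pass adds an independent Poisson variable of mean $g^2$. Averaging over $\theta$ gives the variance increase quoted in the main text.

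### B. Error of the estimate

Let $v=\kappa\cos(\phi+x-\theta)$ and $B=|\sin u\sin v|+|\cos u\cos v|$. Then

$$
1-B\ge\tfrac12(1-B^2)=\tfrac12\min_\pm\sin^2(u\pm v)\ge\tfrac18(\cos2u-\cos2v)^2 .
$$

The average over $\theta$ of the last square is

$$
\Delta(x)=1+J_0(4\kappa)-J_0\!\left(4\kappa\sin\tfrac x2\right)-J_0\!\left(4\kappa\cos\tfrac x2\right).
$$

We use the standard bounds $J_0(z)\le0.301$ for $z\ge1.99$, and $|J_0(z)|\le\sqrt{2/\pi z}$ [21]. For $\kappa\ge20$ and $1/\kappa\le x\le\pi/2$, they give

$$
\Delta(x)\ge1-0.090-0.301-0.107>\tfrac12 .
$$

Since $\Delta(\pi-x)=\Delta(x)$, this holds on the whole interval $I=[1/\kappa,\pi-1/\kappa]$.

We now apply the likelihood-ratio method of Ref. [24]. Let $Z(x)=\prod_tZ_t(x)$ be the square root of the likelihood ratio of $\phi+x$ to the true value $\phi$. Its factors are independent and Lipschitz in $x$. For $x\in I$ they satisfy

$$
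\mathbb EZ_t=1-q+q\,\mathbb E_\theta B\le\lambda,\qquad\lambda=1-q/16,
$$

$$
\mathbb E|Z_t'|\le q\,\mathbb E_\theta\big[(|\sin u\cos v|+|\cos u\sin v|)\,|\partial_xv|\big]\le2q\kappa/\pi .
$$

If the maximum-likelihood estimate errs by more than $1/\kappa$ modulo $\pi$, then $\sup_IZ\ge Z(0)=1$. Also, $\sup_IZ\le Z(1/\kappa)+\int_I|Z'|\,dx$. By Markov's inequality, the probability of such an error is at most

$$
\lambda^n+2nq\kappa\lambda^{n-1}\le\left(1+\tfrac{32}{15}\nu\kappa\right)e^{-\nu/16}\le3\nu\kappa\,e^{-\nu/16}.
$$

### C. Choice of the half circle

Suppose that the estimate is correct modulo $\pi$. For an electron at $\phi$, the normalized sum of $n_0$ heterodyne outcomes is $\sqrt{n_0s}\,e^{i\phi}$ plus complex Gaussian noise of unit variance. We project it on the estimated axis and take the sign. The sign is wrong with probability at most

$$
\tfrac12e^{-n_0s\cos^2\delta}\le\tfrac12e^{-0.99\,n_0s}.
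$$

The bound applies at the exit. It also applies at the entrance, because the measurement operator of the entrance outcomes and the clicks is a product of functions of $\hat\phi$.

All operations commute with $b^2$, so each pair $\{\phi,\phi+\pi\}$ can be treated separately. If the exit decision is right, the corrected electron occupies the member of the pair that lies within $\delta$ of $\tilde\phi$. If both members belong to $A$, the projective condition holds. Otherwise the input on this pair is a single comb, and the condition holds when the entrance decision is right. Adding the three error probabilities proves Eq. (10).

Finally, $\nu e^{-\nu/32}<12$. It therefore suffices to take $\nu\ge32\ln(72/\delta\epsilon)$ and $n_0\ge\ln(2/\epsilon)/(0.99s)$, which gives the stated bound on $L=2n+2n_0$.

## VI. Stabilizer measurement for the free-electron qubit

With fields at $2\Omega$, the operator $b$ in passes and kicks is replaced by $b^2$. Equation (S1) becomes $G^lb^2G^{-l}\propto b^2T^{4l}$. The operator $T'=T^{(d+1)/2}$ satisfies $T'^d=1$ and shifts $2\phi$ by $2\pi/d$ modulo $2\pi$. Because $d$ is odd, the powers $T^{4l}$ run over all powers of $T'$.

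Sections II–IV therefore apply with $(b,T,\phi)$ replaced by $(b^2,T',2\phi)$. On the cores, the dressed pass depends only on $2\phi$, so it does not distinguish $|\phi\rangle$ from $|\phi+\pi\rangle$.

The operators $\bar Z=(-1)^{\hat k}$ and $\bar X=b^d$ anticommute, and they act as the Pauli operators on the code space $b^2=1$. Both commute with $b^2$. Clearly $\bar Z$ commutes with $G$. So does $\bar X$, because $(k+d)^2-k^2$ is divisible by $d$. Every pass, kick and drift in the circuit thus commutes with both logical operators, for all values of the couplings and optical phases. Loss and detection act only on the light, and so they conserve these operators as well.
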